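\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ha}{\mathrm{H}}
\newcommand{\Le}{\mathrm{L}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\veps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert #1\Bigr\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Vectorial functional calculi without enlarging the strip}
\author{Claude}
\date{Autonomous unpublished manuscript}
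\subjclass[2020]{Primary 47A60; Secondary 46B07, 46J15, 30H05}

\begin{abstract}
By a theorem of Haak--Haase and Le~Merdy, a bounded $\Ha^\infty$-calculus on
a strip, acting on a Banach space $X$ of finite cotype, gives square function
estimates for all bounded Hilbert space valued holomorphic functions on any
larger strip. We prove these estimates on the original strip and find the
best constant up to an absolute factor. It is $\sqrt{\log(N+1)}$, where $N$
is the largest $n$ such that $X$ contains $\ell_\infty^n$ with distortion~$2$.
The dual estimates hold on the original strip for every Banach space. More
generally, on a plane domain or a Riemann surface with first Betti number $m$
the constant is at most of order $\sqrt{\log((N+1)(m+1))}$, and for surfaces
this growth in $m$ is attained. In contrast, the $R$-boundedness theorem of
Kalton and Weis fails on $\Le_p$ if the domain is not enlarged.
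\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The link between bounded $\Ha^\infty$-calculus and square function estimates
goes back to McIntosh \cite{McI} for Hilbert spaces and to Cowling, Doust,
McIntosh and Yagi \cite{CDMY} for $\Le_p$-spaces. Kalton and Weis \cite{KW2}
carried it over to general Banach spaces by using Gaussian sums. Haak and
Haase \cite{HH} then treated all square functions at once. To a calculus
$\Phi\colon\Ha^\infty(O)\to\Lin(X)$, a Hilbert space $H$ and a function
$u\in\Ha^\infty(O;H')$ they associate the operators
\[
 \Phi_\gamma(u)x\colon H\to X,\qquad
 h\mapsto\Phi\bigl(\langle h,u(\cdot)\rangle\bigr)x\qquad(x\in X).
\]
The \emph{vectorial calculus} is bounded on $O$ if these operators are
$\gamma$-radonifying and
$\norm{\Phi_\gamma(u)x}_\gamma\lesssim\norm{u}_\infty\norm{x}$.

Their main result \cite[Theorem~6.1]{HH} states that if $X$ has finite cotype
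and $\Phi$ is bounded on the strip $\St_\alpha=\{\abs{\im z}<\alpha\}$, then
the vectorial calculus is bounded on $\St_\beta$ for each $\beta>\alpha$.
Le~Merdy \cite[Theorem~6.3]{LM} found the version for sectors independently,
and Bouabdillah \cite[Theorem~5.4]{Boua} has one for Ritt$_E$ operators. All
these results enlarge the domain. The room gained is used for a Cauchy
integral or for a decomposition of Franks--McIntosh type \cite{FM}. One cannot
avoid this by first shrinking the domain, because the calculus need not
persist on a smaller one; see for instance \cite[Theorem~3.2]{LL}.

In this paper we remove the enlargement. Our main result,
Theorem~\ref{t.main}, applies to every open set $O\subseteq\C$ whose
components have at most $m$ holes, and to Riemann surfaces in the same way.
It gives
\begin{equation}\label{e.intro}
 \norm{\Phi_\gamma(u)x}_\gamma\le
 1000\sqrt{\log\bigl((N(X)+1)(m+1)\bigr)}\;
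 \norm{\Phi}\,\norm{u}_{\Ha^\infty(O)}\,\norm{x}.
\end{equation}
Here $N(X)$ is the largest dimension of a $2$-isomorphic copy of
$\ell_\infty^n$ in $X$. It is finite exactly when $X$ has finite cotype. The
shape of $O$ plays no role. The dual square functions are bounded on $O$ as
well, with no assumption on $X$.

For strips this is the final form of the estimate. On \emph{every} space $X$,
and for all $\beta\ge\alpha$, the best constant is comparable to
$\sqrt{\log(N(X)+1)}$ (Theorem~\ref{t.space}). So a uniform estimate holds if
and only if $X$ has finite cotype, and enlarging the strip improves it by at
most an absolute factor. The growth in $m$ is optimal for Riemann surfaces
(Theorem~\ref{t.surface}). We also show that the enlargement is really needed
in the companion theorem of Kalton and Weis on $R$-boundedness
(Theorem~\ref{t.R}).

\smallskip

Our methods come from the Banach space theory of the disc algebra. Bourgain
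\cite{Bour} proved that operators from this algebra into spaces of cotype~$2$
are $2$-summing and that $\Le_1/\Ha^1$ has cotype~$2$. Simpler proofs and a
systematic treatment of spaces of finite cotype are due to Kislyakov
\cite{Kis}; see also Pisier \cite{Pi2}. For simply connected $O$, the mere
boundedness of the vectorial calculus can be deduced from that theory, and for
Hilbert spaces $X$ it amounts to the known row and column boundedness of
polynomially bounded operators. Forelli's projection \cite{For} transfers such
results to a given finite bordered surface, with a constant depending on the
surface. We have not seen the consequence for square functions on spaces of
finite cotype drawn in the literature. What we add to it are the optimal
dependence on $X$, the bound in terms of $m$ alone, and the examples of
Section~\ref{s.ex}. The proofs below do not assume the results of Bourgain and
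Kislyakov.

One case is left open. We do not know whether the factor involving $m$ in
\eqref{e.intro} can be dropped for \emph{plane} domains. Apart from those in
Corollary~\ref{c.local}, plane domains of infinite connectivity are not
covered. By Theorem~\ref{t.surface}, a positive answer would have to use
planarity.

\bigskip
\noindent{\em Notation and Terminology}\\
All Banach spaces are complex and nonzero. The letter $O$ denotes a Riemann
surface, not necessarily connected, for example a nonempty open subset of $\C$.
We write $m(O)$ for the supremum of the first Betti numbers of its components.
The first Betti number of a plane domain is its number of holes, so $m(O)=0$
for strips, sectors, discs and Stolz domains. A \emph{bounded calculus} on $O$
is a bounded unital homomorphism $\Ha^\infty(O)\to\Lin(X)$.

By $(r_k)$ we denote independent random signs, and by $(\gamma_k)$ independent
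complex Gaussian variables with $\E\abs{\gamma_k}^2=1$. For $U\in\Lin(H;X)$,
the number $\norm{U}_\gamma$ is the supremum of
$(\E\norm{\sum_k\gamma_kUe_k}^2)^{1/2}$ over all finite orthonormal systems
$(e_k)$. The closure of the finite rank operators in this norm is
$\gamma(H;X)$. If $X$ does not contain $\mathrm{c}_0$, then
$\norm{U}_\gamma<\infty$ implies $U\in\gamma(H;X)$, by the theorem of
Hoffmann-J{\o}rgensen and Kwapie\'n \cite[Theorem~4.3]{Nee}.

A \emph{random function} on $O$ is a family $F=(F_\omega)$ in $\Ha^\infty(O)$
indexed by a finite probability space whose points have positive mass. We put
\[
 \norm{F}_{(p)}:=\sup_{z\in O}\bigl(\E\abs{F(z)}^p\bigr)^{1/p}
 \quad(1\le p<\infty),\qquad
 \norm{F}_{(\infty)}:=\max_\omega\norm{F_\omega}_\infty .
\]

\section{Analytic majorants and truncation}\label{s.maj}

The purpose of this section is to truncate a random function without leaving
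$\Ha^\infty(O)$. The error has to be small in mean, uniformly over $O$.

\subsection{The disc}

We write $P[b]$ for the Poisson integral of a function $b$ on the unit circle
$\T$. The following lemma is a variant of Kislyakov's construction of analytic
cut-off functions \cite{Kis}. The weight in its proof is obtained by Rubio de
Francia's iteration \cite{RdF}.

\begin{lemma}\label{l.disc}
Let $(b_\omega)$ be continuous nonnegative functions on $\T$, indexed by a
finite probability space, with $\E b^4\le1$ on $\T$. Then there is a random
function $\psi$ on $\D$ with $\re\psi_\omega\ge P[b_\omega]$ for all $\omega$
and $\norm{\psi}_{(4)}\le35$.
\end{lemma}

\begin{proof}
Let $Q$ be harmonic conjugation, a contraction on the real space $\Le_2(\T)$.
Define
\[
 Sv:=\abs{Qv}+\bigl(\E\abs{Q(b^2v)}^2\bigr)^{1/2}.
\]
This map is sublinear, and $\norm{Sv}_2\le2\norm{v}_2$ because $\E b^4\le 1$.
Hence the series $v:=\sum_{n\ge0}4^{-n}S^n\mathbf{1}$ converges in $\Le_2(\T)$,
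and its sum satisfies $v\ge1$ and $Sv\le4v$.

Let $h,k_\omega\in\Ha^2(\D)$ have the boundary values $v+\ui Qv$ and
$b_\omega^2v+\ui Q(b_\omega^2v)$. Then $\re h\ge1$ on $\D$, and each
$k_\omega$ is zero or has positive real part. With principal square roots, set
\[
 \psi_\omega:=17\,k_\omega^{1/2}h^{-1/2}\in\Ha^4(\D).
\]
From $Sv\le4v$ we get, almost everywhere on $\T$,
\[
 v\le\abs{h}\le\sqrt{17}\,v,\qquad\abs{\arg h}\le\arctan4,\qquad
 \abs{k_\omega}\ge b_\omega^2v,\qquad\E\abs{k}^2\le17v^2 .
\]
Thus $\E\abs{\psi}^4\le17^5<35^4$ on $\T$. In particular each $\psi_\omega$ is
bounded. Moreover, $\abs{\psi_\omega}\ge17^{3/4}b_\omega$ and
$\abs{\arg\psi_\omega}\le\frac{\pi}{4}+\frac12\arctan4$. The cosine of this
angle exceeds $0.122>17^{-3/4}$, so $\re\psi_\omega\ge b_\omega$ on $\T$.
Both inequalities extend to $\D$ by the Poisson formula and Jensen's
inequality.
\end{proof}

\subsection{Finitely connected domains}

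For the rest of this section and throughout the next, we assume that
$m(O)\le m<\infty$ and abbreviate
\[
 M:=35\,(m+1)^{1/4}.
\]
We use two classical facts. First, a connected Riemann surface with finite
first Betti number is conformally equivalent to a compact surface with
finitely many points and finitely many disjoint closed analytic discs removed
\cite{Sto}. Second, the interior of a compact bordered surface of genus $g$
with $r\ge1$ boundary curves admits a proper holomorphic map onto $\D$ of
degree at most $2g+r$ (Ahlfors \cite{Ahl}). For $m=0$ the uniformisation
theorem suffices.

\begin{lemma}[Analytic majorants]\label{l.maj}
For every random function $F$ on $O$ there is a random function $\psi$ on $O$
with $\re\psi_\omega\ge\abs{F_\omega}$ for all $\omega$ and
$\norm{\psi}_{(4)}\le M\norm{F}_{(4)}$.
\end{lemma}

\begin{proof}
We may treat each component separately, so let $O$ be connected. Bounded
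holomorphic functions extend across punctures, so we may also fill these in.
If the resulting surface is compact, then each $F_\omega$ is constant and
$\psi=\abs{F}$ will do. Otherwise its first Betti number is $2g+r-1\le m$, and
there is a proper holomorphic map $\pi\colon O\to\D$ of degree at most $m+1$.

By homogeneity we may assume $\norm{F}_{(4)}^4=1/(m+1)$. For $0<\rho<1$ let
\[
 b_\omega(\zeta):=\max\{\abs{F_\omega(z)}:\pi(z)=\rho\zeta\}\qquad(\zeta\in\T).
\]
These functions are continuous, since $\pi$ is proper and open. Estimating the
maximum of the fourth powers by their sum gives $\E b^4\le1$. Let $\psi^\rho$
be the random function provided by Lemma~\ref{l.disc}. The function
$\abs{F_\omega}-P[b_\omega](\pi/\rho)$ is subharmonic on the relatively
compact set $\pi^{-1}(\rho\D)$, continuous on its closure and nonpositive on
its boundary. Therefore
\[
 \abs{F_\omega(z)}\le\re\psi^\rho_\omega(\pi(z)/\rho)
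 \qquad(\abs{\pi(z)}<\rho).
\]
By Montel's theorem, $\psi^\rho$ converges locally uniformly along some
sequence $\rho\to1$. The limit, composed with $\pi$, has the required
properties.
\end{proof}

\subsection{Truncation}

Applying the last lemma to a high power of $F$ makes the constant $M$
inexpensive. This is the source of the logarithm of $m+1$ in \eqref{e.intro}.

\begin{lemma}\label{l.trunc}
Let $F$ be a random function on $O$, let $\lambda>0$ and $n\in\N$. Then there
is a random function $G$ with
\[
 \norm{G}_{(\infty)}\le\lambda\qquad\text{and}\qquad
 \norm{F-G}_{(2)}\le M\,\norm{F}_{(4)}\bigl(\norm{F}_{(4n)}/\lambda\bigr)^n .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{l.maj}, applied to $(F/\lambda)^n$, gives $\psi$ with
$\re\psi\ge\abs{F/\lambda}^n$ and
$\norm{\psi}_{(4)}\le M(\norm{F}_{(4n)}/\lambda)^n$. Put $G:=F\ue^{-\psi}$.
The first estimate holds since $t\ue^{-t^n}\le1$ for $t\ge0$. The second
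follows from $\abs{F-G}\le\abs{F}\abs{\psi}$ and the Cauchy--Schwarz
inequality.
\end{proof}

\section{Operators on $\Ha^\infty(O)$}

We now estimate the image of a random function under a bounded linear map.

\subsection{Spaces of finite cotype}

Let $N(X)$ be the supremum of all $n$ for which there are $x_1,\dots,x_n\in X$
with
\begin{equation}\label{e.linf}
 \tfrac12\max_j\abs{a_j}\le\Norm{\sum_{j=1}^na_jx_j}\le\max_j\abs{a_j}
 \qquad(a\in\C^n).
\end{equation}
By the Maurey--Pisier theorem \cite{MP}, $N(X)<\infty$ if and only if $X$ has
finite cotype. If $X$ has cotype $q$ with constant $c$, meaning that
$(\sum\norm{x_j}^q)^{1/q}\le c\,(\E\norm{\sum r_jx_j}^2)^{1/2}$ for all finite
families, then \eqref{e.linf} shows that $N(X)\le(2c)^q$.

The next lemma is the standard blocking argument (cf.\ \cite{MP}), with the
constants recorded. For a finite family in $X$ let
$w(x):=\max\{\norm{\sum_j a_jx_j}:\abs{a_j}\le1\}$.

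\begin{lemma}\label{l.cotype}
Let $N:=N(X)<\infty$ and $q\ge7\log(N+1)$. Then
$(\sum_j\norm{x_j}^q)^{1/q}\le2\,w(x)$ for all finite families $(x_j)$ in $X$.
\end{lemma}

\begin{proof}
Let $\nu_n$ be the least constant with $\min_j\norm{x_j}\le\nu_n\,w(x)$ for
all families of $n$ vectors. The sequence $(\nu_n)$ is nonincreasing and
$\nu_1=1$.

We have $\nu_{N+1}\le3/4$. Otherwise there would be $N+1$ vectors with
$w(x)=1$ and $\norm{x_j}>3/4$. For $\max_j\abs{a_j}=\abs{a_i}=1$ they would
satisfy
\[
 \Norm{\sum_ja_jx_j}\ge2\norm{x_i}-\Norm{a_ix_i-\sum_{j\ne i}a_jx_j}>\tfrac12,
\]
contradicting the definition of $N$.

Next, $\nu_{nl}\le\nu_n\nu_l$. Indeed, split $nl$ vectors into $l$ blocks of
length $n$. In the $i$th block choose a combination $y_i$ attaining the value
of $w$ for that block. Since $w(y)\le w(x)$, some $y_i$ has norm at most
$\nu_l\,w(x)$. The corresponding block contains a vector of norm at most
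$\nu_n\norm{y_i}$.

It follows that $\nu_n\le\frac43\,n^{-\log(4/3)/\log(N+1)}$. As
$7\log(4/3)>2$, this gives $\nu_n^q\le(4/3)^qn^{-2}$. If the $x_j$ are ordered
by decreasing norm, then $\norm{x_j}\le\nu_j\,w(x)$. It remains to note that
$\frac43(\pi^2/6)^{1/q}\le2$.
\end{proof}

\subsection{Operators into spaces of finite cotype}

In this subsection $T\colon\Ha^\infty(O)\to X$ is a bounded linear operator
and $N:=N(X)<\infty$. We begin with random functions that are bounded and
small in mean. The extremal argument is Pisier's \cite{Pi1} for spaces of
continuous functions. For the corresponding theory on the disc algebra see
\cite{Kis}.

\begin{lemma}\label{l.small}
Let $q\ge7\log(N+1)$ and $\lambda>0$, and let $G$ be a random function with
$\norm{G}_{(\infty)}\le\lambda$. Then
\[
 \bigl(\E\norm{TG}^q\bigr)^{1/q}\le
 6\,\norm{T}\,\lambda\,\bigl(M^2\norm{G}_{(2)}/\lambda\bigr)^{1/(2q)} .
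\]
\end{lemma}

\begin{proof}
We may assume $\lambda=1$. Call a finite family $(f_i)$ in $\Ha^\infty(O)$
\emph{admissible} if $\sum_i\abs{f_i}\le1$ on $O$. Let $\sigma$ be the
supremum of $(\sum_i\norm{Tf_i}^q)^{1/q}$ over all admissible families. By
Lemma~\ref{l.cotype}, $\sigma\le2\norm{T}$.

Choose $\psi$ for $G$ as in Lemma~\ref{l.maj}, and put $\theta:=\ue^{-\psi}$
and $\delta:=M\norm{G}_{(4)}$. Then
\[
 \abs{\theta_\omega}\le\ue^{-\abs{G_\omega}}\le1-\tfrac12\abs{G_\omega}
 \qquad\text{and}\qquad
 \norm{1-\E\theta}_\infty\le\norm{\psi}_{(1)}\le\delta .
\]
Let $(f_i)$ be admissible. By the first inequality, the functions
$\theta_\omega f_i$ together with $G_\omega/2$ form an admissible family for
each $\omega$. Taking expectations and using convexity, we obtain
\[
 2^{-q}\,\E\norm{TG}^q+\sum_i\norm{T((\E\theta)f_i)}^q\le\sigma^q .
\]
By the second inequality and Minkowski's inequality,
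\[
 \Bigl(\sum_i\norm{T((\E\theta)f_i)}^q\Bigr)^{1/q}\ge
 \Bigl(\sum_i\norm{Tf_i}^q\Bigr)^{1/q}-\delta\sigma .
\]
Taking the supremum over $(f_i)$ yields
\[
 2^{-q}\,\E\norm{TG}^q\le\sigma^q\bigl(1-(1-\delta)_+^q\bigr)
 \le q\,\delta\,\sigma^q .
\]
The claim follows, since $q^{1/q}<3/2$ and
$\norm{G}_{(4)}^2\le\norm{G}_{(2)}$.
\end{proof}

\begin{thm}\label{t.moment}
Let $q$ be an integer with $q\ge7\log((N+1)(m+1))$. Then every random function
$F$ on $O$ satisfies
\[
 \bigl(\E\norm{TF}^q\bigr)^{1/q}\le113\,\norm{T}\,\norm{F}_{(16q)} .
\]
\end{thm}

\begin{proof}
Assume $\norm{F}_{(16q)}\le1$. Lemma~\ref{l.trunc} with $n=4q$ gives random
functions $G_j$, $j\ge0$, with
\[
 \norm{G_j}_{(\infty)}\le2^j,\qquad\norm{F-G_j}_{(2)}\le M\,2^{-4qj}.
\]
Since the probability space is finite, $G_{j,\omega}\to F_\omega$ in
$\Ha^\infty(O)$ for each $\omega$. The differences $D_j:=G_{j+1}-G_j$ satisfy
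$\norm{D_j}_{(\infty)}\le3\cdot2^j$ and $\norm{D_j}_{(2)}\le2M\,2^{-4qj}$.
Lemma~\ref{l.small} with $\lambda=3\cdot2^j$ therefore shows that
\[
 \bigl(\E\norm{TD_j}^q\bigr)^{1/q}\le18\,\norm{T}\,M^{3/(2q)}\,2^{-j}.
\]
As $q\ge5$ and $q\ge7\log(m+1)$, we have
$M^{3/(2q)}\le(35^{1/5}\ue^{1/28})^{3/2}<3.1$. Now write
$F=G_0+\sum_{j\ge0}D_j$ and use $\norm{TG_0}\le\norm{T}$. This gives the
constant $1+36\cdot3.1<113$.
\end{proof}

\subsection{The dual estimate}

For $m=0$ the following inequality is Bourgain's \cite{Bour}. We derive it
from Lemma~\ref{l.trunc} by the usual device of truncating and absorbing the
error.

\begin{thm}\label{t.dual}
Let $\varphi_1,\dots,\varphi_K\in\Ha^\infty(O)'$ and
$f_1,\dots,f_K\in\Ha^\infty(O)$ with $\sum_k\abs{f_k}^2\le1$ on $O$. Then
\[
 \Bigl|\sum_k\varphi_k(f_k)\Bigr|\le
 33\sqrt{\log(m+2)}\;\E\Norm{\sum_kr_k\varphi_k}.
\]
\end{thm}

\begin{proof}
Fix the $\varphi_k$, and let $\kappa<\infty$ be the supremum of the left-hand
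side over all such $(f_k)$. Put
\[
 n:=\bigl\lceil5+\tfrac14\log(m+1)\bigr\rceil\le9\log(m+2),\qquad
 \lambda:=2\ue\sqrt n .
\]
By Khintchine's inequality, $F:=\sum_kr_kf_k$ satisfies $\norm{F}_{(4)}\le2$
and $\norm{F}_{(4n)}\le2\sqrt n$. Lemma~\ref{l.trunc} gives $G$ with
$\norm{G}_{(\infty)}\le\lambda$ and $\norm{F-G}_{(2)}\le2M\ue^{-n}\le1/2$.

Let $g_k:=\E\,r_k(F-G)$. By Bessel's inequality, $\sum_k\abs{g_k}^2\le1/4$ on
$O$. Since $f_k=g_k+\E\,r_kG$, we have
\[
 \Bigl|\sum_k\varphi_k(f_k)\Bigr|
 \le\Bigl|\sum_k\varphi_k(g_k)\Bigr|
   +\E\Bigl|\Bigl(\sum_kr_k\varphi_k\Bigr)(G)\Bigr|
 \le\frac{\kappa}{2}+\lambda\,\E\Norm{\sum_kr_k\varphi_k}.
\]
Hence $\kappa\le2\lambda\,\E\norm{\sum_kr_k\varphi_k}$, and
$2\lambda\le12\ue\sqrt{\log(m+2)}$.
\end{proof}

\section{The vectorial calculus}

We return to square functions. Besides $\Phi_\gamma(u)$ we consider the
\emph{dual square function} $\Phi_{\gamma'}(f)\colon X'\to\gamma(H;X)'$ of a
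function $f\in\Ha^\infty(O;H)$. As in \cite[Theorem~3.6]{HH}, it is bounded
with norm at most $c$ if and only if
\begin{equation}\label{e.dual}
 \Norm{\sum_k\Phi\bigl((f\,|\,e_k)\bigr)x_k}\le
 c\,\Bigl(\E\Norm{\sum_k\gamma_kx_k}^2\Bigr)^{1/2}
\end{equation}
for all finite orthonormal systems $(e_k)$ in $H$ and all $x_k\in X$. Both
definitions make sense for any bounded linear map $\Phi$.

\subsection{Square and dual square function estimates}

Here is our main result.

\begin{thm}\label{t.main}
Let $m(O)\le m<\infty$, let $X$ be a Banach space and $H$ a Hilbert space. Let
$\Phi\colon\Ha^\infty(O)\to\Lin(X)$ be a bounded calculus or, more generally,
a bounded linear map.
\begin{enumerate}
\item[a)] If $X$ has finite cotype, then for each $u\in\Ha^\infty(O;H')$ the
square function $\Phi_\gamma(u)$ maps $X$ into $\gamma(H;X)$, and
\[
 \norm{\Phi_\gamma(u)}\le1000\sqrt{\log\bigl((N(X)+1)(m+1)\bigr)}\;
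 \norm{\Phi}\,\norm{u}_{\Ha^\infty(O)}.
\]
\item[b)] For arbitrary $X$ and each $f\in\Ha^\infty(O;H)$,
\[
 \norm{\Phi_{\gamma'}(f)}\le60\sqrt{\log(m+2)}\;
 \norm{\Phi}\,\norm{f}_{\Ha^\infty(O)}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
a) Let $\norm{u}_\infty\le1$ and $x\in X$, and put $Tf:=\Phi(f)x$. Fix an
orthonormal system $e_1,\dots,e_K$ and let $f_k:=\langle e_k,u(\cdot)\rangle$.
Then $\sum_k\abs{f_k}^2\le1$ on $O$. Set $L:=\log((N(X)+1)(m+1))$ and
$q:=\lceil7L\rceil$. Since $L\ge\log2$, we have $q\le8.5\,L$.

Choose increasing finite $\sigma$-algebras that generate
$\sigma(\gamma_1,\dots,\gamma_K)$, and let $\gamma_k^{(l)}$ be the conditional
expectation of $\gamma_k$ with respect to the $l$th of them. Then
$F_l:=\sum_k\gamma_k^{(l)}f_k$ is a random function. By Jensen's inequality,
and because $\sum_k\gamma_kf_k(z)$ is Gaussian with variance at most $1$,
\[
 \norm{F_l}_{(16q)}\le\bigl(\E\abs{\gamma_1}^{16q}\bigr)^{1/(16q)}
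 =\bigl((8q)!\bigr)^{1/(16q)}\le\sqrt{8q}.
\]
Apply Theorem~\ref{t.moment} and let $l\to\infty$. This gives
\[
 \Bigl(\E\Norm{\sum_k\gamma_k\Phi(f_k)x}^2\Bigr)^{1/2}
 \le113\sqrt{8q}\,\norm{T}\le1000\sqrt L\,\norm{\Phi}\,\norm{x},
\]
which is the asserted bound. As $X$ does not contain $\mathrm{c}_0$, it
follows that $\Phi_\gamma(u)x\in\gamma(H;X)$.

b) Let $\norm{f}_\infty\le1$ and put $f_k:=(f\,|\,e_k)$. For $x'\in X'$ with
$\norm{x'}\le1$, apply Theorem~\ref{t.dual} to the functionals
$\varphi_k:=\langle\Phi(\cdot)x_k,x'\rangle$. Taking the supremum over $x'$,
we get
\[
 \Norm{\sum_k\Phi(f_k)x_k}\le
 33\sqrt{\log(m+2)}\;\norm{\Phi}\;\E\Norm{\sum_kr_kx_k}.
\]
We may take $r_k=\operatorname{sgn}\re\gamma_k$. The conditional expectation
of $\gamma_k$ given these signs is $r_k/\sqrt\pi$, so
$\E\norm{\sum r_kx_k}\le\sqrt\pi\,\E\norm{\sum\gamma_kx_k}$. This proves
\eqref{e.dual} with the stated constant.
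\end{proof}

In particular, one may take $\beta=\alpha$ in \cite[Theorem~6.1]{HH}.

\begin{cor}\label{c.strip}
Let $\Phi$ be a bounded calculus on $\St_\alpha$, and let $X$ have cotype $q$
with constant $c$. Then, for all $u\in\Ha^\infty(\St_\alpha;H')$ and $x\in X$,
\[
 \norm{\Phi_\gamma(u)x}_\gamma\le1000\sqrt{\log(1+(2c)^q)}\;
 \norm{\Phi}\,\norm{u}_{\Ha^\infty(\St_\alpha)}\,\norm{x}.
\]
The same estimate holds on sectors, half-planes, discs and Stolz domains.
\end{cor}

\subsection{Lower square function estimates}

In \cite[Corollary~4.8]{HH}, lower estimates are obtained under the hypothesis
that all dual square functions are bounded. For a bounded calculus on a simply
connected domain, this hypothesis is now automatic. We repeat the short
argument.

\begin{cor}
Let $O\subsetneq\C$ be a simply connected domain and let $X$ have finite
cotype. Let $\Phi$ be a bounded calculus on $O$ that maps bounded, pointwise
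convergent sequences to strongly convergent ones, with the corresponding
limit. If $g\in\Ha^\infty(O;H')$ and $\inf_O\norm{g(z)}>0$, then
$\norm{\Phi_\gamma(g)x}_\gamma\simeq\norm{x}$ for $x\in X$.
\end{cor}

\begin{proof}
The upper estimate is Theorem~\ref{t.main}.a). As $g$ has separable range,
there is an at most countable orthonormal system $(e_k)$ such that the
functions $g_k:=\langle e_k,g(\cdot)\rangle$ satisfy
$\sum_k\abs{g_k(z)}^2=\norm{g(z)}^2$. By the corona theorem for countably many
functions \cite{Tol}, there is $(f_k)\in\Ha^\infty(O;\ell_2)$ with
$\sum_kf_kg_k=1$. The partial sums are uniformly bounded, so
$x=\lim_K\sum_{k\le K}\Phi(f_k)\Phi(g_k)x$. Now use Theorem~\ref{t.main}.b) in
the form \eqref{e.dual}, with $x_k=\Phi(g_k)x$.
\end{proof}

\subsection{Some infinitely connected domains}

Since Theorem~\ref{t.main} does not require multiplicativity, its hypothesis
on $O$ can be localised. We use Vitushkin's localisation operator
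\cite[Chapter~VIII]{Gam1}.

\begin{cor}\label{c.local}
Let $O\subseteq\C$ be bounded and open. Suppose that each point of
$\overline O$ is the centre of an open disc $B$ with $m(O\cap B)<\infty$. Then
both parts of Theorem~\ref{t.main} hold, with constants depending on $O$ in
place of $m$. This applies whenever the diameters of the components of
$\C\setminus O$ are bounded away from zero.
\end{cor}

\begin{proof}
Cover $\overline O$ by finitely many such discs $B_j$. Choose
$\eta_j\in\mathrm{C}_c^\infty(B_j)$ with $\sum_j\eta_j=1$ near $\overline O$.
Let $O^*$ be the disjoint union of the sets $O\cap B_j$, so that
$m(O^*)<\infty$, and let $R\colon\Ha^\infty(O)\to\Ha^\infty(O^*)$ be
restriction. For $g=(g_j)\in\Ha^\infty(O^*)$, extend each $g_j$ by zero and put
\[
 Eg:=\sum_j\Bigl(\eta_jg_j-\frac1{\pi z}*(g_j\,\bar\partial\eta_j)\Bigr).
\]
On $O$ we have $\bar\partial Eg=\sum_j\eta_j\bar\partial g_j=0$. Hence $E$ is
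a bounded operator from $\Ha^\infty(O^*)$ to $\Ha^\infty(O)$, and $ER$ is the
identity. It remains to apply Theorem~\ref{t.main} to $\Phi\circ E$ and to the
restrictions of $u$ and $f$.

For the last statement, take $B$ of smaller diameter than every component of
$\C\setminus O$. Then the complement of $O\cap B$ in the Riemann sphere is
connected, so $m(O\cap B)=0$.
\end{proof}

\section{Examples}\label{s.ex}

We show that both parameters in Theorem~\ref{t.main}.a) enter with the right
order of growth. Then we turn to $R$-boundedness.

\subsection{The dependence on the space}

For $0<\alpha\le\beta$, let $V_{\alpha,\beta}(X)\in[0,\infty]$ be the least
constant $V$ such that
\[
 \norm{\Phi_\gamma(u)x}_\gamma\le
 V\,\norm{\Phi}\,\norm{u}_{\Ha^\infty(\St_\beta)}\,\norm{x}
\]
for all bounded calculi $\Phi\colon\Ha^\infty(\St_\alpha)\to\Lin(X)$, all
Hilbert spaces $H$, all $u\in\Ha^\infty(\St_\beta;H')$ and all $x\in X$.

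\begin{thm}\label{t.space}
For every Banach space $X$ and all $0<\alpha\le\beta$,
\[
 \tfrac1{250}\sqrt{\log(N(X)+1)}\le V_{\alpha,\beta}(X)\le
 1000\sqrt{\log(N(X)+1)} .
\]
In particular, $V_{\alpha,\beta}(X)<\infty$ if and only if $X$ has finite
cotype.
\end{thm}

\begin{proof}
The upper bound follows from Theorem~\ref{t.main}. Let $x_1,\dots,x_n$ satisfy
\eqref{e.linf}. By the Hahn--Banach theorem there are biorthogonal functionals
$x_j'$ with $\norm{x_j'}\le2$. Then
\[
 \Phi(f)x:=f(0)x+\sum_{j=1}^n\bigl(f(\beta j)-f(0)\bigr)\langle x,x_j'\rangle x_j
\]
defines a bounded calculus on $\St_\alpha$ with $\norm{\Phi}\le5$. It belongs
to a finite rank operator with real spectrum. Let $u=(u_k)_{k\le n}$, where
\[
 u_k(z):=\int_{-1/2}^{1/2}\ue^{2\pi\ui(z/\beta-k)t}\,\mathrm{d}t .
\]
Bessel's inequality gives $\norm{u}_{\Ha^\infty(\St_\beta)}\le\ue^\pi$, and
$u_k(\beta j)=\delta_{jk}$ for $0\le j\le n$. The vector $x:=\sum_jx_j$
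therefore satisfies $\norm{x}\le1$ and $\Phi(u_k)x=x_k$. Since the
$\abs{\gamma_k}^2$ are independent standard exponential variables,
\[
 \norm{\Phi_\gamma(u)x}_\gamma^2\ge\frac14\,\E\max_{k\le n}\abs{\gamma_k}^2
 =\frac14\sum_{k=1}^n\frac1k\ge\frac14\log(n+1).
\]
As $10\ue^\pi<250$, the lower bound follows.
\end{proof}

\subsection{The dependence on the connectivity}

Our surfaces arise from the disc by adjoining square roots. The idea that root
extensions can defeat one-variable estimates is familiar from Cole's
counterexample to the corona theorem; see \cite[Chapter~4]{Gam2}. Recall that
$\ell_1$ has cotype~$2$.

\begin{thm}\label{t.surface}
For each $m\ge1$ there are a connected Riemann surface $O$ with $m(O)\le m$, a
bounded calculus $\Phi\colon\Ha^\infty(O)\to\Lin(\ell_1)$ with
$\norm{\Phi}\le6$, and $u\in\Ha^\infty(O;\ell_2)$ with $\norm{u}_\infty\le1$,
such that
\[
 \norm{\Phi_\gamma(u)}\ge\tfrac25\sqrt{\log(m+1)} .
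\]
\end{thm}

\begin{proof}
Let $k$ be the largest integer with $k2^{k-1}\le m$. Then $m+1\le4^k$. Below,
$\veps>0$ is small, and the constants in the symbols $\mathcal O(\cdot)$
depend only on $k$. Put
\[
 O:=\{(z,w)\in\D\times\C^k:w_j^2=z+j^2\veps^2\text{ for }1\le j\le k\}.
\]
At each point at most one $w_j$ vanishes, so $O$ is a smooth curve. It covers
$\D$ with $2^k$ sheets. It is connected, because a small loop around
$-j^2\veps^2$ changes the sign of $w_j$ only. Over each of the $k$ branch
points lie $2^{k-1}$ simple ramification points. By the Riemann--Hurwitz
formula, $m(O)=1-2^k+k2^{k-1}\le m$.

\smallskip\noindent
1) Let $f\in\Ha^\infty(O)$ with $\norm{f}_\infty\le1$. For
$S\subseteq\{1,\dots,k\}$ write $w^S:=\prod_{j\in S}w_j$ and define
\[
 f_S(z):=\frac{2^{-k}}{w^S}\sum_{\sigma\in\{\pm1\}^k}
 \sigma^Sf(z,\sigma_1w_1,\dots,\sigma_kw_k).
\]
This does not depend on the choice of $w$ over $z$, and $f=\sum_Sw^Sf_S(z)$.
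Since $\abs{f_S}\le\abs{w^S}^{-1}$, the singularities at the branch points are
removable. The maximum principle then gives
$\norm{f_S}_\infty\le(1-k^2\veps^2)^{-k/2}\le2$.

\smallskip\noindent
2) Fix $\sigma\in\{\pm1\}^k$. For $\abs{\lambda}=1/2$ there is a point
$(\lambda^2,w)\in O$ with $w_j=\sigma_j\lambda+\mathcal O(\veps)$ for all $j$.
Hence the function
\[
 \lambda\mapsto\sum_S\sigma^S\lambda^{\abs{S}}f_S(\lambda^2),
\]
which is holomorphic on $\D$, is bounded by $1+\mathcal O(\veps)$ on that
circle. Its derivative at $0$ is $\sum_j\sigma_jf_{\{j\}}(0)$. By Cauchy's
estimate this sum has modulus at most $2+\mathcal O(\veps)$. Choosing the
signs for the real and the imaginary parts separately, we get
\[
 \sum_j\abs{f_{\{j\}}(0)}\le4+\mathcal O(\veps).
\]

\smallskip\noindent
3) Let $p_0:=(0,\veps,2\veps,\dots,k\veps)\in O$, and let $p_j$ be obtained
from $p_0$ by changing the sign of $w_j$. By 1),
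\[
 \delta_j(f):=\frac{f(p_0)-f(p_j)}{2j\veps}
 =\sum_{S\ni j}w^{S\setminus\{j\}}(p_0)\,f_S(0)
 =f_{\{j\}}(0)+\mathcal O(\veps).
\]
By 2) we can fix $\veps$ such that $\sum_j\abs{\delta_j(f)}\le5\norm{f}_\infty$
for all $f\in\Ha^\infty(O)$. On $\ell_1$ with unit vectors $e_0,e_1,\dots$,
define
\[
 \Phi(f)e_0:=f(p_0)e_0+\sum_{j=1}^k\delta_j(f)e_j,\qquad
 \Phi(f)e_j:=f(p_j)e_j\quad(j\ge1),
\]
where $p_j:=p_0$ for $j>k$. Then $\norm{\Phi}\le6$. The map $\Phi$ is unital,
and it is multiplicative because
$\delta_j(fg)=\delta_j(f)g(p_0)+f(p_j)\delta_j(g)$.

\smallskip\noindent
4) Let $u:=(w_1,\dots,w_k)/\sqrt{2k}$, so that $\norm{u}_\infty\le1$. Since
$\Phi(w_j)e_0=j\veps\,e_0+e_j$,
\[
 \norm{\Phi_\gamma(u)e_0}_\gamma\ge\frac1{\sqrt{2k}}\sum_{j=1}^k\E\abs{\gamma_j}
 =\sqrt{\frac{\pi k}{8}}\ge\frac25\sqrt{\log(m+1)} .\qedhere
\]
\end{proof}

\begin{rem}
Take the disjoint union of these surfaces and the $\ell_1$-sum of the calculi.
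The result is a bounded calculus acting on $\ell_1$ whose vectorial calculus
is unbounded. So Theorem~\ref{t.main}.a) fails for Riemann surfaces with
$m(O)=\infty$.
\end{rem}

\subsection{$R$-boundedness}

A set $\mathcal T\subseteq\Lin(X)$ is \emph{$R$-bounded} if
$\E\norm{\sum r_nT_nx_n}\lesssim\E\norm{\sum r_nx_n}$ uniformly over all
finite families $T_n\in\mathcal T$ and $x_n\in X$. Kalton and Weis
\cite[Theorem~5.3]{KW1} proved that if $X$ has Pisier's property $(\alpha)$,
as $\Le_p$ does for $1\le p<\infty$, then a bounded calculus on a sector maps
the unit ball of $\Ha^\infty$ of any larger sector onto an $R$-bounded set.

In view of Corollary~\ref{c.strip}, one might hope to remove this enlargement
too. For bounded calculi in our sense, where the spectrum may reach the
boundary, this is impossible. The construction has the triangular form of the
Foguel--Hankel operators with which Pisier \cite{Pi3} showed that a bounded
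calculus on a Hilbert space need not be completely bounded, but it is more
elementary.

\begin{thm}\label{t.R}
Let $O\subsetneq\C$ be a simply connected domain, and let $1<p<\infty$,
$p\ne2$. There is a bounded calculus
$\Phi\colon\Ha^\infty(O)\to\Lin(\Le_p(0,1))$ such that
$\{\Phi(f):\norm{f}_\infty\le1\}$ is not $R$-bounded.
\end{thm}

\begin{proof}
By conformal invariance we may take $O=\D$. Since $R$-boundedness on
$\Le_p$, $1<p<\infty$, passes to adjoints, we may also assume $p<2$. Give
$\Omega:=\T\times\N$ the product of normalised arc length and counting
measure. The space $X:=\Le_2(\Omega)\oplus_1\Le_p(\Omega)$ is isomorphic to
$\Le_p(0,1)$, so it suffices to construct $\Phi$ on $X$.

Let $\rho_n:=\exp(-2^{-n})$. For $f=\sum_la_lz^l\in\Ha^\infty(\D)$ put
$f^0(\zeta,n):=f(\rho_n\zeta)$ and $f^1(\zeta,n):=f(\rho_{n+1}\zeta)$. For
each $l$, the numbers $\rho_{n+1}^l-\rho_n^l$ are nonnegative and have sum at
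most $1$. Hence
\[
 \norm{f^1-f^0}_{\Le_2(\Omega)}^2
 =\sum_l\abs{a_l}^2\sum_n(\rho_{n+1}^l-\rho_n^l)^2\le\norm{f}_\infty^2 .
\]
Together with the trivial uniform bound, this gives
$\norm{f^1-f^0}_{\Le_s(\Omega)}\le2\norm{f}_\infty$ for all $s\ge2$. This
applies to the exponent $s$ given by $1/s=1/p-1/2$. By H\"older's inequality,
\[
 \Phi(f)(x,y):=\bigl(f^0x,\;f^1y+(f^1-f^0)x\bigr)
\]
defines an operator on $X$ of norm at most $3\norm{f}_\infty$. The map $\Phi$
is unital, and it is multiplicative because
$f^1(g^1-g^0)+(f^1-f^0)g^0=f^1g^1-f^0g^0$.

Now take $f_n(z):=z^{2^n}$ and $x_n:=(\mathbf{1}_{\T\times\{n\}},0)$. On
$\T\times\{n\}$ we have $\abs{f_n^1-f_n^0}=\ue^{-1/2}-\ue^{-1}$. For every
choice of signs, therefore,
\[
 \Norm{\sum_{n=1}^Kr_nx_n}=K^{1/2},\qquad
 \Norm{\sum_{n=1}^Kr_n\Phi(f_n)x_n}\ge(\ue^{-1/2}-\ue^{-1})\,K^{1/p}.
\]
Since $p<2$, the set $\{\Phi(f_n):n\in\N\}$ is not $R$-bounded.
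\end{proof}

\end{document}
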